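\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Bc}{\overline{\mathbb B^n}}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The mean-width bound for monotone zonal operators]
{A direct proof of the sharp mean-width bound\\ for monotone zonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Zhong and Kalaj. If $T_k$ is the
zonal operator with a continuous nonincreasing kernel $k$ and degree-one
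eigenvalue $\lambda_1(k)$, then every measurable
$F:\Sph\to\Bc$ satisfies
\[
 w\bigl(\co T_kF(\Sph)\bigr)\le2\lambda_1(k),
\]
where $w$ is mean width. When $k$ is strictly decreasing, only orthogonal
maps give equality. The proof integrates one scalar inequality twice.
That inequality, the tangent-line bound for a primitive of the kernel,
was used by Deng, Li, Liu, and Ma to prove a dual theorem on spherical
couplings. We apply it before maximizing over the sphere and obtain a
bound for the support function in which the maximizing point does not
occur. As a result, neither the estimate nor its equality case needs
duality, couplings, or measurable selection. Volume contraction for
harmonic self-maps of the ball follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the Koh--Kovalev question}

By the Schwarz--Pick lemma, a holomorphic self-map of the unit disk cannot
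increase the area of a concentric subdisk. Koh and Kovalev
\cite{KohKovalev} established the same property for harmonic
self-homeomorphisms. They asked whether it survives without injectivity
and in higher dimensions, that is, whether
\begin{equation}\label{eq:question}
 |f(r\B)|\le|r\B|,\qquad 0<r<1,
\end{equation}
for every harmonic self-map $f$ of the unit ball $\B\subset\R^n$.

Zhong and Kalaj \cite{ZK} answered this question affirmatively. They
derived \eqref{eq:question} from a sharp mean-width inequality valid for
all continuous monotone zonal kernels. Slightly earlier, in their work on
the higher-dimensional Nitsche conjecture, Deng, Li, Liu, and Ma had
obtained a contraction theorem for couplings on the sphere. The revised
version of their paper contains a shorter proof of that theorem and points
out that, for continuous kernels, the two results are dual to each other
\cite[Theorem~1.4, Remark~1.5, and Section~3.2]{DLLM}.

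The theorems below are those of \cite{ZK}. The purpose of this note is to
simplify their proof.

\subsection{The mean-width inequality for monotone zonal operators}

Let $n\ge2$, and let $\sigma$ be the uniform probability measure on
$\Sph$. Integrals with respect to $\sigma$ are over the whole sphere.
The support function and the mean width of a nonempty compact convex set
$K\subset\R^n$ are
\[
 h_K(u)=\max_{x\in K}\ip xu,
 \qquad
 w(K)=2\int h_K(u)\,d\sigma(u).
\]
In particular, $w(\Bc)=2$. For a continuous kernel $k:[0,\pi]\to\R$, put
$\kappa(s)=k(\arccos s)$ for $-1\le s\le1$, and define
\begin{equation}\label{eq:defs}
 T_kF(\xi)=\int\kappa(\ip\xi\eta)F(\eta)\,d\sigma(\eta),
 \qquad
 \lambda_1(k)=\int\kappa(\ip\xi\eta)\ip\xi\eta\,d\sigma(\eta).
\end{equation}
By rotational invariance, the second integral is the same for all
$\xi\in\Sph$. It is the eigenvalue of $T_k$ on spherical harmonics of
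degree one, as the following standard lemma shows.

\begin{lemma}[Action on linear maps]\label{lem:linear}
If $F(\eta)=A\eta$ for a real matrix $A$, then
$T_kF(\xi)=\lambda_1(k)A\xi$.
\end{lemma}

\begin{proof}
It suffices to take $A=I$. The component of $T_kF(\xi)$ along $\xi$ is
then $\lambda_1(k)$. Its component along a unit vector $v\perp\xi$ is
zero, because reflection in $v^\perp$ preserves $\sigma$ and
$\ip\xi\eta$ and reverses the sign of $\ip\eta v$.
\end{proof}

The main result and its equality case are
\cite[Theorems~1.2 and~1.3]{ZK}.

\begin{theorem}[Sharp mean-width bound]\label{thm:main}
Suppose that $k:[0,\pi]\to\R$ is continuous and nonincreasing. For every
measurable $F:\Sph\to\Bc$,
\begin{equation}\label{eq:main}
 w\bigl(\co T_kF(\Sph)\bigr)\le2\lambda_1(k).
\end{equation}
Equality holds whenever $F(\eta)=Q\eta$ almost everywhere with
$Q\in O(n)$.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:rigidity}
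If, moreover, $k$ is strictly decreasing, then equality in
\eqref{eq:main} implies that $F(\eta)=Q\eta$ almost everywhere for some
$Q\in O(n)$.
\end{theorem}

\subsection{Harmonic consequences}

The Poisson kernel gives the harmonic results of \cite{ZK}, including
\eqref{eq:question}. We write $V_j$ for the $j$th intrinsic volume.

\begin{theorem}[Contraction and rigidity for harmonic self-maps]
\label{thm:harmonic}
Let $f:\B\to\B$ have harmonic coordinates, let $0<r<1$, and put
$K_r=\co f(r\Sph)$. Then
\[
 w(K_r)\le2r,\qquad
 V_j(K_r)\le r^jV_j(\Bc)\quad(1\le j\le n),\qquad
 |f(r\B)|\le|r\B|.
\]
In each of these inequalities, equality holds if and only if $f(x)=Qx$
for some $Q\in O(n)$.
\end{theorem}

\subsection{The strategy of the proof and earlier arguments}

The proof in \cite{ZK} decomposes the kernel into spherical caps. Each cap
is handled by an inequality for trimmed bodies, which depends on jointly
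measurable bathtub maximizers and the concavity of a cap profile. The first
version of \cite{DLLM} also proceeds through caps.

The simplest earlier argument known to us is the one in the revised
version of \cite{DLLM}. It shows that, for a bounded nondecreasing
$\kappa\ge0$ and a Borel probability measure $\gamma$ on $\Sph\times\Sph$
with first marginal $\sigma$,
\begin{equation}\label{eq:coupling}
 \int\left|\int_{\Sph\times\Sph}\kappa(\ip\xi\eta)\,u\,d\gamma(u,\xi)\right|
 d\sigma(\eta)\le\lambda_1(k).
\end{equation}
The norm is linearized by a Borel field of unit vectors. Two scalar
projections on a product of three spheres are shown to have the same law,
and they are compared through the tangent-line inequality for a primitive
$\Psi$ of $\kappa$. To reach Theorem~\ref{thm:main} from
\eqref{eq:coupling}, one makes the kernel nonnegative, selects a maximizer
$\xi(u)$ of $\ip{T_kF(\cdot)}u$ measurably in $u$, places $\gamma$ on the
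graph of this selection, and uses $L^1$--$L^\infty$ duality. To reach
Theorem~\ref{thm:rigidity}, one classifies the extremal couplings and
carries equality back through the duality to $F$.

We keep the tangent-line inequality and dispense with the other steps.
The inequality is a form of Young's inequality, and it underlies a familiar
proof of the Hardy--Littlewood rearrangement inequality; for both classical
results see \cite{HLP}. Its use for monotone zonal kernels, including its
strictness in the equality case, is due to \cite{DLLM}. Our argument is
thus a shortening of theirs and rests on the same scalar fact.

What changes is the order of operations. We fix both the point $\xi$ and
the direction $u$, and integrate only in $\eta$. The result is
\[
 \ip{T_kF(\xi)}u\le\lambda_1(k)+E(u),
 \qquad\text{where}\quad\int E\,d\sigma\le0
\]
and $E$ does not depend on $\xi$. We can therefore maximize over $\xi$
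without following the maximizer as $u$ varies. Since $E$ is continuous,
equality in \eqref{eq:main} gives equality in every direction. The
coordinate directions then show at once that $F$ is linear.

Section~2 lists the background facts. Section~3 contains the complete
proofs of Theorems~\ref{thm:main} and~\ref{thm:rigidity}, and Section~4
treats harmonic maps. Section~5, on which nothing else depends, recovers
the coupling and trimmed-body inequalities.

\section{Preliminaries}

If $k$ is continuous and $F$ is bounded and measurable, then $T_kF$ is
continuous. Hence $K=\co T_kF(\Sph)$ is compact, and its support function
is the continuous function
\begin{equation}\label{eq:support}
 h_K(u)=\max_{\xi\in\Sph}\ip{T_kF(\xi)}u.
\end{equation}

The next two classical results are used only in Section~4. First, a
bounded harmonic function on $\B$ has radial limits almost everywhere and
is the Poisson integral of these limits \cite[Chapter~6]{ABR}. Second,
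every nonempty compact convex set $K\subset\R^n$ satisfies
\begin{equation}\label{eq:urysohn}
 V_j(K)\le\left(\frac{w(K)}2\right)^jV_j(\Bc),\qquad 1\le j\le n;
\end{equation}
see \cite[Chapter~7]{Schneider}. Here $V_n$ is volume, and the case $j=n$
is Urysohn's inequality.

\section{Monotone zonal kernels}

Write $\lambda_1=\lambda_1(k)$ and $K=\co T_kF(\Sph)$. The function
$\kappa$ is nondecreasing, so its primitive
$\Psi(t)=\int_0^t\kappa(\tau)\,d\tau$ is convex on $[-1,1]$ and
\begin{equation}\label{eq:tangent}
 \kappa(s)(t-s)\le\int_s^t\kappa(\tau)\,d\tau=\Psi(t)-\Psi(s),
 \qquad s,t\in[-1,1].
\end{equation}
If $k$ is strictly decreasing, this inequality is strict for $s\ne t$.

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $N(x)=\int\Psi(\ip x\eta)\,d\sigma(\eta)$ is convex on $\Bc$.
By rotational invariance it has a constant value $M$ on $\Sph$, and
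therefore $N\le M$ on $\Bc$.

Fix $\xi,u\in\Sph$. Take $s=\ip\xi\eta$ and $t=\ip{F(\eta)}u$ in
\eqref{eq:tangent}, and integrate in $\eta$. By \eqref{eq:defs},
\begin{equation}\label{eq:key}
 \ip{T_kF(\xi)}u-\lambda_1
 \le\int\Psi(\ip{F(\eta)}u)\,d\sigma(\eta)-M=:E(u).
\end{equation}
The right side does not involve $\xi$, so $h_K(u)-\lambda_1\le E(u)$.
Integrating in $u$ and applying Fubini's theorem, we get
\begin{equation}\label{eq:average}
 \frac{w(K)}2-\lambda_1
 \le\int E\,d\sigma
 =\int\bigl(N(F(\eta))-M\bigr)\,d\sigma(\eta)\le0.
\end{equation}
This is \eqref{eq:main}. If $F(\eta)=Q\eta$ almost everywhere with
$Q\in O(n)$, then $K=|\lambda_1|\Bc$ by Lemma~\ref{lem:linear}. Thus
$w(K)\ge2\lambda_1$, and equality holds.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Suppose that $w(K)=2\lambda_1$. By \eqref{eq:average}, the continuous
nonnegative function $\lambda_1+E-h_K$ has integral zero, so it vanishes
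identically. Given any $u\in\Sph$, let $\xi_u\in\Sph$ attain the maximum
in \eqref{eq:support}. Then \eqref{eq:key} is an equality for
$\xi=\xi_u$, and the strictness of \eqref{eq:tangent} gives
\begin{equation}\label{eq:projection}
 \ip{F(\eta)}u=\ip{\xi_u}\eta\qquad\text{for a.e. }\eta.
\end{equation}
Taking $u=e_1,\dots,e_n$ shows that $F(\eta)=Q\eta$ almost everywhere for
some matrix $Q$. Now \eqref{eq:projection} says that $Q^Tu=\xi_u$ for
every unit vector $u$. Hence $Q^T$ maps unit vectors to unit vectors, and
$Q\in O(n)$.
\end{proof}

\section{Harmonic self-maps and one-radius rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Let $F:\Sph\to\Bc$ be the radial limit of $f$, set equal to zero where the
limit does not exist. Then $f(r\xi)=T_{p_r}F(\xi)$, where
\[
 p_r(t)=\frac{1-r^2}{(1-2r\cos t+r^2)^{n/2}}
\]
is continuous and strictly decreasing on $[0,\pi]$. Linear functions are
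their own Poisson integrals, so $\lambda_1(p_r)=r$ by
Lemma~\ref{lem:linear}. Theorem~\ref{thm:main} gives $w(K_r)\le2r$, and
\eqref{eq:urysohn} gives the bounds for $V_j(K_r)$.

The maximum principle yields $\ip{f(x)}u\le h_{K_r}(u)$ for $|x|\le r$ and
every $u\in\Sph$. Thus the set $f(r\B)$, which is a countable union of
compact sets, lies in $K_r$. Consequently
\[
 |f(r\B)|\le|K_r|\le\left(\frac{w(K_r)}2\right)^n|\B|\le|r\B|.
\]

Equality in any of the asserted inequalities forces $w(K_r)=2r$. By
Theorem~\ref{thm:rigidity}, $F(\eta)=Q\eta$ almost everywhere with
$Q\in O(n)$, and its Poisson integral is $f(x)=Qx$. Conversely, an
orthogonal map gives equality in all of them.
\end{proof}

\section{The coupling and trimmed-body inequalities}

The central tools of the two earlier papers follow from the same argument,
again without a measurable choice of maximizers.

\begin{remark}[Discontinuous kernels]\label{rem:discontinuous}
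Section~3 uses the continuity of $k$ only through the continuity of
$T_kF$. The latter holds for every nonincreasing $k:[0,\pi]\to\R$ by
dominated convergence, since $\kappa$ is bounded, has at most countably
many discontinuities, and each set $\{\eta:\ip\xi\eta=c\}$ is
$\sigma$-null. Theorems~\ref{thm:main} and~\ref{thm:rigidity} therefore
remain true without continuity, as does the coupling theorem of
\cite{DLLM}.
\end{remark}

\begin{remark}[Spherical couplings]
Let $G(\eta)$ be the inner integral in \eqref{eq:coupling}. Put $F=G/|G|$
where $G\ne0$ and $F=0$ elsewhere, and let $K=\co T_kF(\Sph)$. By Fubini's
theorem, Theorem~\ref{thm:main}, and Remark~\ref{rem:discontinuous},
\[
 \int|G|\,d\sigma
 =\int_{\Sph\times\Sph}\ip{T_kF(\xi)}u\,d\gamma(u,\xi)
 \le\int h_K\,d\sigma\le\lambda_1,
\]
which is \eqref{eq:coupling}. Suppose that equality holds and $\kappa$ is
strictly increasing. Then
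$\lambda_1=\int(\kappa(\eta_n)-\kappa(0))\eta_n\,d\sigma>0$, and
Theorem~\ref{thm:rigidity} gives $T_kF(\xi)=\lambda_1Q\xi$ with
$Q\in O(n)$. Hence $\int\ip{Q\xi}u\,d\gamma=1$, so $\gamma$ is carried by
the graph $u=Q\xi$. This is the rigidity statement of
\cite[Theorem~1.4]{DLLM}.
\end{remark}

\begin{remark}[Trimmed bodies]
Let $F:\Sph\to\Bc$ be measurable and $0\le s\le1$. The trimmed body
$\mathcal Z_s(F)$ of \cite[Section~3]{ZK} consists of the vectors
$\int aF\,d\sigma$ with $0\le a\le1$ and $\int a\,d\sigma=s$. Choose
$c\in[-1,1]$ with $\sigma\{\eta_n>c\}=s$. Every such $a$ satisfies
\[
 \int a\ip Fu\,d\sigma\le cs+\int(\ip Fu-c)_+\,d\sigma,
\]
a bound familiar from the theory of expected shortfall \cite{RU}. The
right side does not involve $a$. Take the supremum over $a$ and argue as
in \eqref{eq:average} with $\Psi(t)=(t-c)_+$. This gives the trimmed-body
inequality of \cite{ZK}:
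\[
 \frac12w(\mathcal Z_s(F))
 \le cs+\int(\eta_n-c)_+\,d\sigma(\eta)
 =\int_{\{\eta_n>c\}}\eta_n\,d\sigma(\eta).
\]
\end{remark}

\end{document}
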